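\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbeta}{{\boldsymbol \beta}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\sbm}[1]{\left[\begin{smallmatrix} #1 \end{smallmatrix}\right]}

\begin{document}

\title[Inner function families and the operator model]
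{Weighted Hardy spaces: a short route to inner function families,
unitary colligations and the operator model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ball and Bolotnikov linked the shift-invariant subspaces of a weighted
Hardy space with inner function families, weighted-unitary colligation
families and a class of hypercontractions. We give a short proof of this
correspondence. After a unitary change of coordinates, the $k$-th
colligation becomes a row of two operators: a shifted observability
operator, and multiplication by $z^k$ times the transfer function. The
Beurling-Lax theorem, the canonical realization and the model theorem
all follow from this identity, with no use of reproducing kernels.
\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

By the Beurling-Lax theorem and the Sz.-Nagy--Foias theory \cite{NF}, a
shift-invariant subspace of a vector-valued Hardy space is the range of
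an inner function, this function is the transfer function of a unitary
colligation, and the compressions of the shift to the complements of such
subspaces model all contractions of class $C_{\cdot 0}$. For the standard
weighted Bergman spaces the place of contractions is taken by Agler's
hypercontractions \cite{Ag}; see \cite{AEM} for more general kernels.
Olofsson \cite{Ol1, Ol2} found a transfer function which parametrizes the
wandering subspace $\cM\ominus z\cM$ of an invariant subspace $\cM$, and
his results were carried to the unit ball by Eschmeier \cite{Esch} and
Eschmeier-Toth \cite{ET}.

\smallskip

Ball and Bolotnikov used a family of transfer functions, one for each of
the spaces $z^k\cM\ominus z^{k+1}\cM$, and in this way recovered the whole
classical picture. The families were introduced for Bergman spaces in
\cite{BBberg}, the theory for general weights is in \cite{BB}, and a free
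noncommutative version is developed in \cite{BBbook}. A separate line of
work \cite{BDS, BJ, GLTZ} takes as characteristic function a single
partially isometric multiplier. That is a different invariant, and we do
not consider it here.

\smallskip

Our setting is that of \cite{BB}. Hilbert spaces are complex, subspaces
are closed, and $\cL(\cX,\cY)$ denotes the bounded operators from $\cX$ to
$\cY$. We fix positive weights $\bbeta=\{\beta_j\}_{j\ge0}$ such that, for
some constant $M$,
\begin{equation} \label{weights}
\beta_0=1,\qquad \liminf_{j\to\infty}\beta_j^{1/j}=1,\qquad
1\le \beta_j/\beta_{j+1}\le M\quad (j\ge0).
\end{equation}
We put $R_k(z)=\sum_{j\ge0}\beta_{j+k}^{-1}z^j$ and $R=R_0$, and we assume
that
\begin{equation} \label{wiener}
1/R\in W^+,
\end{equation}
where $W^+$ is the algebra of power series with absolutely summable
coefficients. Condition \eqref{wiener} is needed only in statements about
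hypercontractions. The weighted Hardy space $\cH=H^2_\bbeta(\cY)$ consists
of the $\cY$-valued functions $f(z)=\sum_j f_jz^j$ on the unit disk $\D$
with $\|f\|^2=\sum_j\beta_j\|f_j\|^2<\infty$. By \eqref{weights} the shift
$S\colon f\mapsto zf$ is contractive and bounded below, and $S^k\cH$
consists of all $f\in\cH$ with $f_j=0$ for $j<k$. The adjoint is
determined by
\begin{equation} \label{adjoint}
S^*y=0,\qquad S^*\big(\beta_{j+1}^{-1}z^{j+1}y\big)=\beta_j^{-1}z^jy
\qquad (y\in\cY,\ j\ge0).
\end{equation}

\smallskip

The main result of \cite{BB} connects (1) $S$-invariant subspaces of
$\cH$, (2) $\bbeta$-inner function families, (3) $\bbeta$-unitary
colligation families, and (4) $\bbeta$-$C_{\cdot0}$
$*$-$\bbeta$-hypercontractions. It comes in three parts, which in the
numbering of the arXiv version are Theorem 6.9 (Beurling-Lax
representation), Theorem 7.3 (canonical realization) and Theorem 7.2
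(operator model and complete unitary invariant). These are Theorems
\ref{T:BL}, \ref{T:real} and \ref{T:model} below. One point in the
original formulation needs repair. The last clause of Theorem 6.9 and the
unitarity assertion in Theorem 7.3 tacitly take an inclusion in the
definition of an inner family to be an equality. We show that they hold
precisely when it is one, and that it need not be (Remark \ref{R:sat}).
Everything else in the three theorems is proved under the original
hypotheses.

\smallskip

The proof in \cite{BB} passes from colligations to subspaces by computing
the reproducing kernel of $S^k\cM\ominus S^{k+1}\cM$ and factoring it by
means of the weighted coisometry relation (Lemmas 5.3 and 6.7 and
Proposition 6.6 there). The isometry and orthogonality properties are
checked on power series (Lemma 5.1). The canonical realization has a long
proof of its own, in which the isometry relation is verified entry by
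entry and surjectivity is reduced to the case $k=0$. We replace all of
these steps by the one identity
$$
J_k\begin{bmatrix}A&B_k\\ C&D_k\end{bmatrix}
=\begin{bmatrix}\cO_k&V_k\end{bmatrix}
$$
of Lemma \ref{L:key}. Here $J_k$ is unitary, $\cO_k$ is a shifted
observability operator, and $V_ku=z^k\Theta_ku$, where $\Theta_k$ is the
transfer function. Since $J_k$ does not depend on $B_k$ and $D_k$, the
identity can be read in either direction, and no metric relation has to be
checked by computation.

\smallskip

Several ingredients are taken from earlier work. For $k=0$ the map $J_k$
is the one by which wandering subspaces are parametrized in \cite{Ol1},
\cite[Theorem 2.3, Lemma 2.5]{Esch} and \cite[Theorem 2.3, Lemma 2.4]{ET}.
The two descriptions of its range, again for $k=0$, occur within the proof
of \cite[Theorem 7.3]{BB}. The decomposition \eqref{split} is equivalent
to \cite[Proposition 6.5]{BB}, and the spaces $\cX_k$, $\cY_k$ and the
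completion in Lemma \ref{L:chol} come from \cite[Lemma 5.5, Remark
5.9]{BB}. Lemma \ref{L:hyper} condenses the hereditary calculus of
\cite[Sections 3 and 4]{BB}, which follows \cite{Ag, AEM}. Our
contribution is the identity above for all $k$, together with the
observation that it yields every direction of the correspondence. Whatever
we need from these sources is proved below.

\smallskip

Section \ref{S:obs} deals with observability operators and
hypercontractions, and Section \ref{S:metric} with the basic identity. The
Beurling-Lax and realization theorems are deduced in Section \ref{S:BL},
and the model theorem in Section \ref{S:model}.

\section{Observability operators and hypercontractions} \label{S:obs}

Given $A\in\cL(\cX,\cX)$ and $C\in\cL(\cX,\cY)$, consider the power series
\begin{equation} \label{defO}
\cO_kx=\sum_{j=0}^\infty\beta_{j+k}^{-1}(CA^jx)\,z^{j+k}
\qquad(x\in\cX,\ k\ge0).
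\end{equation}
The pair $(C,A)$ is {\em exactly $\bbeta$-observable} if the {\em
observability operator} $\cO_0$ maps $\cX$ into $\cH$ and is bounded and
bounded below. Suppose that this is so. By \eqref{weights},
$$
\|\cO_0x\|^2\le\|\cO_kx\|^2=\sum_{j=0}^\infty\beta_{j+k}^{-1}\|CA^jx\|^2
\le M^k\|\cO_0x\|^2 .
$$
Thus each $\cO_k$ is bounded with closed range, and the {\em shifted
gramians} $\cG_k=\cO_k^*\cO_k$ are invertible. Separating the first term
in \eqref{defO}, and applying \eqref{adjoint} term by term, we get
\begin{equation} \label{rec}
\cO_kx=\cO_{k+1}Ax+\beta_k^{-1}z^kCx\qquad\text{and}\qquad
S^*\cO_{k+1}=\cO_k,
\end{equation}
respectively. For $k=0$ these two formulas combine to give
\begin{equation} \label{intertwine}
S^*\cO_0=\cO_0A.
\end{equation}
Hence $\cM=(\Ran\cO_0)^\perp$ is $S$-invariant and $A$ is similar to the
contraction $S^*|_{\cM^\perp}$. In particular $R_k(zA)$ is defined for
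$z\in\D$, and $\cO_kx=z^kCR_k(zA)x$.

Every $S$-invariant subspace $\cM$ is obtained in this way. Indeed, its
{\em model pair}
\begin{equation} \label{modelpair}
\cX=\cM^\perp,\qquad A=S^*|_{\cM^\perp},\qquad Cf=f(0)
\end{equation}
satisfies $CA^jf=\beta_jf_j$ by \eqref{adjoint}, so that $\cO_0$ is the
inclusion of $\cM^\perp$ in $\cH$.

\smallskip

For a contraction $A$ and $g=\sum_ng_nz^n\in W^+$, let
$g[A]=\sum_ng_nA^{*n}A^n$; the series converges in norm. Since $R_0/R=1$
and
\begin{equation} \label{Rrec}
\frac{R_k}{R}=\beta_k^{-1}\,\frac1R+z\,\frac{R_{k+1}}{R},
\end{equation}
it follows from \eqref{wiener} by induction that $R_k/R\in W^+$ for all
$k$. We may therefore set $\Gamma_A=(1/R)[A]$ and
$\Gamma_A^{(k)}=(R_k/R)[A]$.

\begin{definition} \label{D:hyper}
A contraction $A$ is a {\em $\bbeta$-hypercontraction} if $\Gamma_A\ge0$
and $\Gamma_A^{(k)}\ge0$ for all $k\ge1$. It is {\em $\bbeta$-strongly
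stable} if, moreover, $A^{*k}\Gamma_A^{(k)}A^k\to0$ strongly. In that case
$T=A^*$ is called a {\em $\bbeta$-$C_{\cdot0}$
$*$-$\bbeta$-hypercontraction}.
\end{definition}

\begin{lemma} \label{L:hyper}
The observability operator $\cO_0$ of a pair $(C,A)$ is an isometry if and
only if $A$ is a $\bbeta$-strongly stable $\bbeta$-hypercontraction and
$C^*C=\Gamma_A$.
\end{lemma}

\begin{proof}
Let $A$ be a contraction with $\Gamma_A=C^*C$. By \eqref{Rrec} we have
$\Gamma_A^{(k)}=\beta_k^{-1}C^*C+A^*\Gamma_A^{(k+1)}A$. Iterating from
$\Gamma_A^{(0)}=I$ gives
$$
I=\sum_{j=0}^{k-1}\beta_j^{-1}A^{*j}C^*CA^j+A^{*k}\Gamma_A^{(k)}A^k .
$$
The sums increase with $k$, and their quadratic forms at $x$ tend to
$\|\cO_0x\|^2$. So $\cO_0$ is isometric if and only if the last term tends
strongly to zero.

It remains to show that if $\cO_0$ is isometric, then $A$ is a contraction
with $\Gamma_A=C^*C$ and $\Gamma_A^{(k)}\ge0$. Contractivity follows from
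\eqref{intertwine}. For $g\in W^+$ we substitute
$\|A^nx\|=\|\cO_0A^nx\|$ and obtain
$$
\langle g[A]x,x\rangle
=\sum_{n=0}^\infty g_n\sum_{j=0}^\infty\beta_j^{-1}\|CA^{n+j}x\|^2
=\sum_{m=0}^\infty(gR)_m\|CA^mx\|^2,
$$
where $(gR)_m$ is the $m$-th Taylor coefficient of $gR$. The rearrangement
is allowed because the absolute values of the terms sum to at most
$\|x\|^2\sum_n|g_n|$. The choice $g=1/R$ gives $\Gamma_A=C^*C$, and
$g=R_k/R$ gives $\Gamma_A^{(k)}\ge0$.
\end{proof}

\section{Transfer functions and weighted unitarity} \label{S:metric}

If $\cM$ is an $S$-invariant subspace, then each $S^k\cM$ is closed, and
we write
$$
\cE_k=S^k\cM\ominus S^{k+1}\cM\qquad(k\ge0).
$$
If $\Theta_k\colon\D\to\cL(\cU_k,\cY)$ is analytic, we write
$$
(V_ku)(z)=z^k\Theta_k(z)u\qquad(u\in\cU_k).
$$

For the rest of this section $(C,A)$ is exactly $\bbeta$-observable and
$\cM=(\Ran\cO_0)^\perp$. Let $\cX_k$ and $\cY_k$ be the spaces $\cX$ and
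$\cY$ with the equivalent Hilbert norms
\begin{equation} \label{norms}
\|x\|_{\cX_k}^2=\|\cO_kx\|_\cH^2=\langle\cG_kx,x\rangle,\qquad
\|y\|_{\cY_k}^2=\|\beta_k^{-1}z^ky\|_\cH^2=\beta_k^{-1}\|y\|^2 .
\end{equation}
A {\em colligation family} over $(C,A)$ is a sequence of bounded operators
\begin{equation} \label{coll}
U_k=\begin{bmatrix}A&B_k\\ C&D_k\end{bmatrix}\colon
\begin{bmatrix}\cX_k\\ \cU_k\end{bmatrix}\to
\begin{bmatrix}\cX_{k+1}\\ \cY_k\end{bmatrix}\qquad(k\ge0),
\end{equation}
where the $\cU_k$ are Hilbert spaces. It is the data of a time-varying
linear system as in \cite[Section 2]{BB}, and its {\em transfer functions}
are
\begin{equation} \label{transfer}
\Theta_k(z)=\beta_k^{-1}D_k+zCR_{k+1}(zA)B_k .
\end{equation}
We then also call $\{U_k\}$ a {\em realization} of $\{\Theta_k\}$.

\begin{definition} \label{D:unitary}
The colligation $U_k$ is {\em $\bbeta$-unitary} if it is unitary between
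the spaces in \eqref{coll}. The family is $\bbeta$-unitary if every $U_k$
is.
\end{definition}

With adjoints taken in the original norms, the isometry and coisometry
conditions on $U_k$ are the two relations of \cite[Definition 5.7]{BB}:
\begin{align}
U_k^*\begin{bmatrix}\cG_{k+1}&0\\0&\beta_k^{-1}I\end{bmatrix}U_k
&=\begin{bmatrix}\cG_k&0\\0&I\end{bmatrix},\notag\\
U_k\begin{bmatrix}\cG_k^{-1}&0\\0&I\end{bmatrix}U_k^*
&=\begin{bmatrix}\cG_{k+1}^{-1}&0\\0&\beta_kI\end{bmatrix}.\label{coisom}
\end{align}
That definition also asks $A$ to be a $\bbeta$-hypercontraction. We never
need this as a hypothesis. It holds for the realizations that we construct:
by Lemma \ref{L:hyper} for model pairs, and by assumption in Section
\ref{S:model}.

\begin{lemma} \label{L:key}
The operator $J_k\sbm{x\\ y}=\cO_{k+1}x+\beta_k^{-1}z^ky$ is unitary from
$\cX_{k+1}\oplus\cY_k$ onto the space
\begin{equation} \label{range}
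S^k\cH\ominus S^{k+1}\cM=\Ran\cO_k\oplus\cE_k .
\end{equation}
If $U_k$ is a colligation \eqref{coll} with transfer function $\Theta_k$,
then
\begin{equation} \label{key}
J_kU_k=\begin{bmatrix}\cO_k&V_k\end{bmatrix}.
\end{equation}
Consequently $U_k$ is $\bbeta$-unitary if and only if $V_k$ maps $\cU_k$
isometrically onto $\cE_k$.
\end{lemma}

\begin{proof}
The range of $\cO_k$ is a closed subspace of $S^k\cH$, and
$\langle S^kf,\cO_kx\rangle=\langle f,\cO_0x\rangle$ by \eqref{rec}. So
$S^kf$ is orthogonal to $\Ran\cO_k$ exactly when $f\in\cM$, that is,
\begin{equation} \label{split}
S^k\cH=\Ran\cO_k\oplus S^k\cM .
\end{equation}
Since $S^k\cH=z^k\cY\oplus S^{k+1}\cH$, formula \eqref{split} for $k$ and
for $k+1$ gives
$$
\Ran\cO_k\oplus\cE_k\oplus S^{k+1}\cM=S^k\cH
=z^k\cY\oplus\Ran\cO_{k+1}\oplus S^{k+1}\cM .
$$
Thus both sides of \eqref{range} equal $z^k\cY\oplus\Ran\cO_{k+1}$, and
$J_k$ is unitary onto this space by \eqref{norms}.

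The first column of \eqref{key} is the first formula in \eqref{rec}. The
second column is \eqref{transfer} multiplied by $z^k$. Finally, $\cO_k$ is
unitary from $\cX_k$ onto $\Ran\cO_k$, so the row in \eqref{key} is
unitary onto $\Ran\cO_k\oplus\cE_k$ if and only if $V_k$ is unitary onto
$\cE_k$.
\end{proof}

\begin{lemma} \label{L:chol}
The colligation $U_k$ is $\bbeta$-unitary if and only if $\sbm{B_k\\ D_k}$
is an injective solution of the Cholesky factorization problem
\begin{equation} \label{chol}
\begin{bmatrix}B_k\\ D_k\end{bmatrix}
\begin{bmatrix}B_k^*&D_k^*\end{bmatrix}
=\begin{bmatrix}\cG_{k+1}^{-1}&0\\0&\beta_kI\end{bmatrix}
-\begin{bmatrix}A\\ C\end{bmatrix}\cG_k^{-1}
\begin{bmatrix}A^*&C^*\end{bmatrix}.
\end{equation}
Such a solution exists for every $k$.
\end{lemma}

\begin{proof}
Write $U_k=\begin{bmatrix}L&F\end{bmatrix}$ and work in the norms of
\eqref{coll}. The column $L=J_k^{-1}\cO_k$ is an isometry. Equation
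\eqref{chol} is a rearrangement of the coisometry condition
\eqref{coisom}, so in these norms it reads $FF^*=I-LL^*$. It therefore
says that $F$ is a partial isometry with range $(\Ran L)^\perp$. Hence the
injective solutions are the isometries onto $(\Ran L)^\perp$, and these
are exactly the $F$ for which $U_k$ is unitary. The inclusion map of
$\cU_k=(\Ran L)^\perp$ is one of them.
\end{proof}

\section{Beurling-Lax theorem and realization of inner function families}
\label{S:BL}

\begin{definition} \label{D:inner}
Analytic functions $\Theta_k\colon\D\to\cL(\cU_k,\cY)$, $k\ge0$, form a
{\em $\bbeta$-inner function family} if
\begin{enumerate}
\item each $V_k$ is an isometry from $\cU_k$ into $\cH$;
\item the ranges of the $V_k$ are mutually orthogonal;
\item the spaces $\cM_k=\bigoplus_{\ell\ge k}\Ran V_\ell$ satisfy
$S\cM_k\subset\cM_{k+1}$ for all $k$.
\end{enumerate}
The family {\em represents} the $S$-invariant subspace
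$\cM_0=\bigoplus_{k\ge0}z^k\Theta_k\,\cU_k$. We call the family {\em
saturated} if $S\cM_k=\cM_{k+1}$ for all $k$.
\end{definition}

Condition (3) is equivalent to $S\Ran V_k\subset\cM_{k+1}$ for all $k$,
which is its form in \cite[Definition 6.8]{BB}. The space $\cM_0$ is
denoted there by $M_\Theta H^2(\{\cU_k\}_{k\ge0})$.

\begin{lemma} \label{L:inner}
Let $\cM$ be an $S$-invariant subspace. Then $\{\Theta_k\}$ is a saturated
$\bbeta$-inner function family representing $\cM$ if and only if each
$V_k$ maps $\cU_k$ isometrically onto $\cE_k$.
\end{lemma}

\begin{proof}
For a saturated family representing $\cM$ we have $\cM_k=S^k\cM$, and so
$\Ran V_k=\cM_k\ominus\cM_{k+1}=\cE_k$. Conversely, the spaces
$S^k\cM\subset S^k\cH$ decrease and have zero intersection. Hence the
$\cE_\ell$ are mutually orthogonal and
$\bigoplus_{\ell\ge k}\cE_\ell=S^k\cM$. Isometries $V_k$ onto $\cE_k$
therefore satisfy (1), (2) and (3), with equality in (3) and $\cM_0=\cM$.
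\end{proof}

\begin{theorem} \label{T:BL}
{\rm(1)} Let $(C,A)$ be exactly $\bbeta$-observable. A colligation family
over $(C,A)$ is $\bbeta$-unitary if and only if its transfer functions
form a saturated $\bbeta$-inner function family representing
$(\Ran\cO_0)^\perp$.

\smallskip\noindent
{\rm(2)} Every $S$-invariant subspace $\cM$ of $H^2_\bbeta(\cY)$ is
represented by a saturated $\bbeta$-inner function family. Such a family,
along with a $\bbeta$-unitary realization, is obtained by taking the model
pair \eqref{modelpair}, choosing any injective solutions of \eqref{chol},
and defining $\Theta_k$ by \eqref{transfer}.

\smallskip\noindent
{\rm(3)} Two saturated families $\{\Theta_k\}$ and $\{\Theta_k'\}$
represent the same subspace if and only if $\Theta_k=\Theta_k'\sigma_k$
for some unitary operators $\sigma_k\colon\cU_k\to\cU_k'$.
\end{theorem}

\begin{proof}
By Lemmas \ref{L:key} and \ref{L:inner}, both conditions in (1) say that
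each $V_k$ is an isometry onto $\cE_k$. Part (2) follows from (1) and
Lemma \ref{L:chol}, since the model pair has $\Ran\cO_0=\cM^\perp$. If two
saturated families represent the same subspace, then $V_k$ and $V_k'$ are
isometries onto the same space $\cE_k$, so $\sigma_k=(V_k')^*V_k$ is
unitary and $V_k=V_k'\sigma_k$. Conversely, a unitary right factor does
not change $\Ran V_k$.
\end{proof}

To recover the colligation from the functions we need only invert $J_k$.

\begin{theorem} \label{T:real}
Let $\{\Theta_k\}$ be a $\bbeta$-inner function family representing $\cM$,
let $(C,A)$ be the model pair \eqref{modelpair}, and set
\begin{equation} \label{BD}
B_k=(S^*)^{k+1}V_k,\qquad D_k=\beta_k\Theta_k(0).
\end{equation}
Then $B_k$ maps $\cU_k$ into $\cM^\perp$, and the operators
$U_k=\sbm{A&B_k\\ C&D_k}$ form a realization of $\{\Theta_k\}$. Moreover,
the following are equivalent:
\begin{enumerate}
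\item[(a)] $\{\Theta_k\}$ is saturated;
\item[(b)] the realization $\{U_k\}$ is $\bbeta$-unitary;
\item[(c)] $\{\Theta_k\}$ arises from the construction in Theorem
{\rm\ref{T:BL}(2)};
\item[(d)] $\{\Theta_k\}$ has some $\bbeta$-unitary realization.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u\in\cU_k$. The function $V_ku$ lies in $S^k\cH$ and is orthogonal to
$\cM_{k+1}\supset S^{k+1}\cM$. By Lemma \ref{L:key} it is in the range of
$J_k$:
$$
V_ku=\cO_{k+1}x+\beta_k^{-1}z^ky\qquad
\text{for some } x\in\cM^\perp,\ y\in\cY .
$$
Comparing coefficients of $z^k$ gives $y=D_ku$. Applying $(S^*)^{k+1}$ and
using \eqref{adjoint} and \eqref{rec} gives $B_ku=\cO_0x=x$. Thus
$B_ku\in\cM^\perp$, and the displayed formula divided by $z^k$ is
\eqref{transfer}.

The implications (a)$\Rightarrow$(b) and (d)$\Rightarrow$(a) are contained
in Theorem \ref{T:BL}(1), and (b)$\Rightarrow$(c)$\Rightarrow$(d) in Lemma
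\ref{L:chol}.
\end{proof}

\begin{remark} \label{R:sat}
In \cite{BB}, (b) and (c) are asserted for all $\bbeta$-inner function
families, and the argument uses $\cM_k=S^k\cM$ without comment. Saturation
is thus implicit there (compare also the multivariable definition in
\cite{BBbook}), but it does not follow from conditions (1)--(3). Take
$\cY={\mathbb C}^2$, $\Theta_0=\sbm{1\\0}$, and
$\Theta_k=\beta_k^{-1/2}I_\cY$ for $k\ge1$. This family is $\bbeta$-inner,
and $\cM_0$ has codimension one in $\cH$, so that $\cM_1=S\cH\ne S\cM_0$.
The operator $U_0$ maps a two-dimensional space into a three-dimensional
one and cannot be unitary.
\end{remark}

\section{Characteristic function families and operator model theory}
\label{S:model}

Let $T$ be a $\bbeta$-$C_{\cdot0}$ $*$-$\bbeta$-hypercontraction on $\cX$,
and put
\begin{equation} \label{Tpair}
A=T^*,\qquad \cY_T=\overline{\Ran}\,\Gamma_A^{1/2},\qquad
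C=\Gamma_A^{1/2}\colon\cX\to\cY_T .
\end{equation}
By Lemma \ref{L:hyper} the operator $\cO_0\colon\cX\to H^2_\bbeta(\cY_T)$
is an isometry. So Section \ref{S:metric} applies with $\cY=\cY_T$, and by
Lemma \ref{L:chol} there are $\bbeta$-unitary colligation families over
$(C,A)$.

\begin{definition} \label{D:char}
A {\em characteristic function family} $\{\Theta_{T,k}\}$ of $T$ is the
family of transfer functions of any $\bbeta$-unitary colligation family
over the pair \eqref{Tpair}.
\end{definition}

\begin{remark} \label{R:julia}
This covers both constructions in \cite[Section 7]{BB}. One of them solves
\eqref{chol}. The other, the {\em adjusted} family, uses defect operators.
For a contraction $X\colon\mathcal K\to\mathcal K'$ let
$\Delta_X=(I-X^*X)^{1/2}$ and $\cD_X=\overline{\Ran}\,\Delta_X$. The
standard relation $X\Delta_X=\Delta_{X^*}X$ (see \cite[Chapter I]{NF})
shows that
$$
\begin{bmatrix}X&\Delta_{X^*}\\ \Delta_X&-X^*\end{bmatrix}\colon
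\begin{bmatrix}\mathcal K\\ \cD_{X^*}\end{bmatrix}\to
\begin{bmatrix}\mathcal K'\\ \cD_X\end{bmatrix}
$$
is unitary. Let $\bA_k$ be $A$ regarded as a map from $\cX_k$ to
$\cX_{k+1}$. The first column of \eqref{coll} is isometric and $C$ has
dense range. Hence $\bA_k$ is a contraction, and
$C=\omega_k\Delta_{\bA_k}$ for a unitary
$\omega_k\colon\cD_{\bA_k}\to\cY_k$. The choice $\cU_k=\cD_{\bA_k^*}$,
$B_k=\Delta_{\bA_k^*}$, $D_k=-\omega_k\bA_k^*$ therefore makes $U_k$
$\bbeta$-unitary.
\end{remark}

For an $S$-invariant subspace $\cM$, let
$T_\cM=P_{\cM^\perp}S|_{\cM^\perp}$, where $P_{\cM^\perp}$ is the
orthogonal projection. Then $T_\cM^*=S^*|_{\cM^\perp}$.

\begin{theorem} \label{T:model}
{\rm(1)} Every operator $T_\cM$ is a $\bbeta$-$C_{\cdot0}$
$*$-$\bbeta$-hypercontraction.

\smallskip\noindent
{\rm(2)} Let $T$ be a $\bbeta$-$C_{\cdot0}$ $*$-$\bbeta$-hypercontraction
with a characteristic function family $\{\Theta_{T,k}\}$. Then
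$\{\Theta_{T,k}\}$ is a saturated $\bbeta$-inner function family, and $T$
is unitarily equivalent to $T_\cM$, where
$\cM=\bigoplus_{k\ge0}z^k\Theta_{T,k}\,\cU_k$.

\smallskip\noindent
{\rm(3)} Two such operators $T$ and $T'$ are unitarily equivalent if and
only if their characteristic function families coincide, that is, there
are unitary operators $\tau\colon\cY_T\to\cY_{T'}$ and
$\sigma_k\colon\cU_k\to\cU_k'$ with
\begin{equation} \label{coincide}
\tau\,\Theta_{T,k}(z)=\Theta_{T',k}(z)\,\sigma_k\qquad(z\in\D,\ k\ge0).
\end{equation}
\end{theorem}

\begin{proof}
For (1), apply Lemma \ref{L:hyper} to the model pair of $\cM$, whose
observability operator is an inclusion map.

For (2), Theorem \ref{T:BL}(1) shows that $\{\Theta_{T,k}\}$ is a
saturated $\bbeta$-inner function family and that $\cM^\perp=\Ran\cO_0$.
So $\cO_0\colon\cX\to\cM^\perp$ is unitary, and by \eqref{intertwine} it
intertwines $T^*$ with $T_\cM^*$.

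In (3) we mark the objects belonging to $T'$ with a prime. A unitary
$\tau\colon\cY_T\to\cY_{T'}$, applied to the values of functions, gives a
unitary $\widehat\tau\colon H^2_\bbeta(\cY_T)\to H^2_\bbeta(\cY_{T'})$
which intertwines the shifts. Hence $\{\tau\Theta_{T,k}\}$ is a saturated
family representing $\widehat\tau\cM$. By Theorem \ref{T:BL}(3), unitaries
$\sigma_k$ satisfying \eqref{coincide} exist if and only if
$\widehat\tau\cM=\cM'$.

If $\widehat\tau\cM=\cM'$, then $\widehat\tau$ restricts to a unitary
equivalence of $T_\cM$ with $T_{\cM'}$, and so $T$ and $T'$ are unitarily
equivalent by (2). Conversely, let $\omega T=T'\omega$ with $\omega$
unitary. Then $\omega A=A'\omega$, and therefore
$\omega\Gamma_A^{1/2}=\Gamma_{A'}^{1/2}\omega$. Thus
$\tau=\omega|_{\cY_T}$ is unitary onto $\cY_{T'}$, and
$\tau CA^j=C'(A')^j\omega$ for all $j$. This means that
$\widehat\tau\cO_0=\cO_0'\omega$. Taking orthogonal complements of the
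ranges gives $\widehat\tau\cM=\cM'$.
\end{proof}

\end{document}
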